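\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ii{\mathbf{i}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ta{\theta}
\def\ol{\overline}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Aperiodic points via a sawtooth recurrence]
{Aperiodic points for regular outer billiards via a sawtooth recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of a theorem of Belyi, Kanel-Belov,
Rukhovich and Timorin: for $N\ne 3,4,6$, the outer billiard on a regular
$N$-gon has an aperiodic point.
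\end{abstract}

\maketitle

\section{Introduction}
Let $\Pi$ be a convex polygon in the plane $\C$, and let $z$ be a point outside
of it. Suppose that $a$ is a vertex of $\Pi$ such that an observer at $z$ facing
$a$ has all the remaining vertices strictly on the left.
The \emph{outer billiard map} $f_\Pi$ then sends $z$ to $2a-z$.
This map is injective, and it is defined on the exterior of $\Pi$ with finitely
many rays removed. A point is \emph{aperiodic} if its orbit is defined for all
positive and negative times and never visits the same point twice.
We give a new proof of the following result of A.~Belyi, A.~Kanel-Belov,
Ph.~Rukhovich and V.~Timorin \cite{BKRT}.

\begin{mainthm}
If $\Pi$ is a regular $N$-gon, where $N>4$ and $N\ne 6$, then $f_\Pi$ has an
aperiodic point.
\end{mainthm}

The proof uses no earlier results on outer billiards or interval exchanges.
Its prerequisites are Baire's theorem, the existence of minimal sets, dominated
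convergence, and one textbook property of roots of unity.

\subsection{Overview and related works}
All orbits around a regular polygon are bounded \cite{VSh87,Kol89,GS92}, and
for $N=3,4,6$ they are periodic. Aperiodic points were found by S.~Tabachnikov
\cite{Tab95} for $N=5$; see \cite{BC11,Ruk22} for $N=8,10,12$.
These works rely on self-similarity.
The general statement was conjectured by R.~Schwartz \cite{Sch21}, and
\cite{BKRT} is the only previous treatment of it that we know.

The argument of \cite{BKRT} first reduces odd $N$ to even $N$ by a theorem from
\cite{Ruk22}. It then introduces dynamic scissors congruence invariants and
evaluates one of them on an invariant region. Finally, aperiodic points are
obtained by transfinite induction on a rank of Cantor--Bendixson type in a space
of flags. The induction step involves the center of a dynamical system, the
decomposition of an interval exchange into minimal components, and a vanishing
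theorem for the invariants of horizontal polygon exchanges.
None of these tools is needed below.

\subsection{Methods}
We replace the billiard with the recurrence
$x_{n+1}\equiv\la x_n-x_{n-1}\pmod 2$, where $|x_n|<1$.
This is the digital filter of Chua and Lin \cite{CL88}, whose relation to regular
outer billiards was described by G.~Hughes \cite{Hug12}.
Our passage from sequences to orbits is a coordinate form of the known strip, or
pinwheel, construction \cite{VSh87,Kol89,GS92,Sch11}.
It covers both parities of $N$.

Suppose that all solutions are periodic. Fix $x_0$, and record how $x_1$ has
changed when the orbit first comes back to the same value of $x_0$.
This change lies in $\Z[\la]$. By periodicity, its coefficient of $\la$ has mean
zero, as long as this coefficient is bounded. On the other hand, replacing
$x_0=-1$ with $x_0=1$ increases the coefficient by $2$.
So a bound on the coefficient near $x_0=\pm1$ leads to a contradiction.
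The bound comes from an arithmetic observation, which is the main new ingredient:
\emph{no three discontinuity lines are concurrent, even if they belong to
different iterates}.

Several ideas are borrowed. From \cite{BKRT} we take the plan of compactifying
the system, using Baire's theorem to confine non-periodic behavior to finitely
many segments, and passing from these segments to their neighborhood.
The mean value above is a component of the Sah--Arnoux--Fathi invariant
\cite{Arn81}, and its jump plays the part of the dynamic Hadwiger invariant of
\cite{BKRT}. Lemma~\ref{l:rec} adapts the classical proof that return times of
interval exchanges are bounded, cf.\ \cite[Section 14.5]{KH95}.

\subsection{Organization of the paper}
Section~\ref{s:saw} states Theorem~\ref{t:seq} on sequences and proves the
non-concurrency property. Section~\ref{s:bill} derives the Main Theorem from
Theorem~\ref{t:seq}. The latter is proved in Sections~\ref{s:space}
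and~\ref{s:line}. Section~\ref{s:fur} lists some questions.

\section{Sawtooth sequences}
\label{s:saw}

\subsection{Basic terminology}
Set $q:=N/2$ for even $N$ and $q:=N$ for odd $N$. The assumptions of the Main
Theorem give $q\ge 4$. Write
$$
\ta:=\pi/q,\qquad \la:=2\cos\ta,\qquad R:=\Z[\la].
$$
The number $\la$ is an algebraic integer with $1<\la<2$, hence it is irrational.
Let $e_k:=\exp(-\ii k\ta)$ for $k\in\Z$, and let $h_k(z)$ be the Euclidean inner
product of $z\in\C$ with $e_k$. Then
\begin{equation}
\label{e:h}
h_{k-1}+h_{k+1}=\la h_k,\qquad h_{k+q}=-h_k,
\end{equation}
and $h_k$, $h_l$ are coordinates in the plane unless $q$ divides $k-l$.

\begin{dfn}[Admissible sequences]
A real sequence $x=(x_n)_{n\in\Z}$ is \emph{admissible} if, for all $n$,
$$
|x_n|<1\quad\text{and}\quad s_n:=\tfrac12(x_{n-1}-\la x_n+x_{n+1})\in\Z .
$$
Finite admissible strings are defined by the same conditions.
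\end{dfn}

Any two consecutive terms determine an admissible sequence or string.
In particular, an admissible sequence with finitely many values is periodic.

\begin{thm}
\label{t:seq}
For every $q\ge 4$, there is a non-periodic admissible sequence.
\end{thm}

\subsection{Walls}
The discontinuities of the recurrence lie on the following lines.

\begin{dfn}[Walls]
Call a real number \emph{$R$-even} if it belongs to $2R$, and \emph{$R$-odd} if
it belongs to $1+2R$. A \emph{wall} is a line $\{h_k=c\}$, where $k\in\Z$ and
$c$ is $R$-odd.
\end{dfn}

There are countably many walls, and one may always take $0\le k<q$.
Given a real sequence $x$ with all $s_n\in\Z$, define the point $z(x)\in\C$ and
the numbers $b_n(x)$ by
$$
h_0(z(x))=x_0,\qquad h_1(z(x))=x_1,\qquad b_n(x):=x_n-h_n(z(x)).
$$
By \eqref{e:h}, we have
\begin{equation}
\label{e:b}
b_0=b_1=0,\qquad b_{n-1}-\la b_n+b_{n+1}=2s_n ,
\end{equation}
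so that all $b_n$ are $R$-even. Consequently,
\begin{equation}
\label{e:wall}
\text{if $|x_n|=1$, then $z(x)$ lies on a wall of the form $\{h_n=c\}$.}
\end{equation}

\begin{lem}
\label{l:triple}
No point lies on three distinct walls.
\end{lem}

\begin{proof}
Extend the $2$-adic valuation to a valuation $v$ on the field of algebraic
numbers, with $v(2)=1$. It is nonnegative on algebraic integers.
Let $\omega$ be a root of unity of order $n>1$. Recall
\cite[Chapters 1--2]{Was97} that $1-\omega$ is a unit if $n$ is not a prime
power, and that $(1-\omega)^{p^{j-1}(p-1)}$ is $p$ times a unit if $n=p^j$.
Thus $v(1-\omega)=2^{1-j}$ if $n=2^j$, and $v(1-\omega)=0$ otherwise.
Taking $\omega=-\exp(\ii B)$, where $B\in(0,\pi)$ is a rational multiple
of $\pi$, we obtain
\begin{equation}
\label{e:val}
v\bigl(2\cos\tfrac B2\bigr)\le\tfrac12,
\quad\text{with equality only for } B=\tfrac\pi2 .
\end{equation}

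Suppose that $h_k$, $h_l$, $h_m$, where $0\le k<l<m<q$, take $R$-odd values at
the same point. The numbers $A=(m-l)\ta$, $B=\pi-(m-k)\ta$, $C=(l-k)\ta$ are the
angles of a triangle, and $h_k\sin A-h_l\sin B+h_m\sin C=0$ identically. Hence
$$
\sin A+\sin B+\sin C\in 2\,(R\sin A+R\sin B+R\sin C).
$$
Rename the angles so that $\sin A$ has the least valuation of the three sines.
Then the number
$$
\frac{\sin A+\sin B+\sin C}{2\sin A}
=\frac{4\cos\frac A2\cos\frac B2\cos\frac C2}{4\sin\frac A2\cos\frac A2}
=\frac{(2\cos\frac B2)(2\cos\frac C2)}{2\,(2\sin\frac A2)}
$$
has nonnegative valuation. However, the last denominator has valuation at
least~$1$, since $2\sin\frac A2$ is an algebraic integer. The last numerator has
valuation less than $1$ by \eqref{e:val}, since $B$ and $C$ are not both right
angles. This is a contradiction.
\end{proof}

\section{From sequences to outer billiards}
\label{s:bill}
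In this section, $x$ is an admissible sequence.

\subsection{Bounded partial sums}
The next lemma is a counterpart of the invariant necklaces of \cite{GS92}.

\begin{lem}
\label{l:alt}
The nonzero terms of $(s_n)$ are alternately $1$ and $-1$.
\end{lem}

\begin{proof}
We have $|s_n|\le 1$ since $2+\la<4$. If the lemma fails then, replacing $x$
with $-x$ if necessary, we find $k<l$ such that $s_k=s_l=1$ and $s_j=0$ for
$k<j<l$. By \eqref{e:h}, there is $w\in\C$ with $h_j(w)=x_j$ for $k\le j\le l$,
and
$$
h_{k-1}(w)=x_{k-1}-2<-1,\qquad h_{l+1}(w)=x_{l+1}-2<-1 .
$$
Thus $h_j(w)<1$ for $k-1\le j\le l+1$, whereas $h_{k-1+q}(w)>1$.
It follows that $l+1<k-1+q$, hence $e_k=\al e_{k-1}+\be e_{l+1}$ with
$\al,\be>0$. The triangle inequality gives $\al+\be\ge1$.
Therefore, $x_k=h_k(w)<-1$, which is false.
\end{proof}

\subsection{Construction of an orbit}
For $l=k+1$ or $l=k+2$, set
$$
W(k,l):=\{p\in\C\mid h_k(p)<0<h_l(p)\}.
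$$
Equivalently, $p\in W(k,l)$ if $\ii p$ is a combination of $e_k$ and $e_l$ with
positive coefficients. In particular,
\begin{equation}
\label{e:W}
W(k,k+1)\subset W(k-1,k+1)\cap W(k,k+2).
\end{equation}
If the edges at a vertex $a$ of a convex polygon have outer normals $e_k$ and
$e_l$, call $W(k,l)$ the \emph{cone of $a$}. For $p$ in this cone, $a$ is the
only vertex maximizing the inner product with $\ii p$. So the outer billiard on
the polygon takes $a+p$ to $a-p$.

\begin{proof}[Proof of the Main Theorem assuming Theorem \ref{t:seq}]
Let $x$ be admissible and non-periodic. By Lemma~\ref{l:alt}, there are
\emph{positive} integers $m_k$, $k\in\Z$, of the same parity as $N$, such that
$m_{k-1}-m_k=2s_k$. Define $c_k,d_k\in\C$ by
$$
h_k(c_k)=x_k,\quad h_{k+1}(c_k)=x_{k+1}+m_k,\quad h_k(d_k)=h_{k+1}(d_k)=1 .
$$
By \eqref{e:h}, we have $h_{k-1}(c_k)=x_{k-1}-m_{k-1}$ for all $k$.
Comparing the values of $h_k$ and $h_{k+1}$ gives $c_{k+1}=c_k-m_kd_k$. Also,
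\begin{equation}
\label{e:c}
c_k\in W(k-1,k+1),\qquad c_k-jd_k\in W(k,k+1)\quad\text{for } 0<j<m_k ,
\end{equation}
where $j$ is an integer. We now place $\Pi$ conveniently by an orientation
preserving similarity and form a list of pairs $(p,a)$.

\emph{Even $N$.} Let $\Pi=-\Pi$ have vertices $d_k$. The cone of $d_k$ is
$W(k,k+1)$. Take the pairs $(c_k-jd_k,\,d_k)$ with odd $j$ and $0<j<m_k$.

\emph{Odd $N$.} Set $\rho:=1/(1+\cos\ta)$, so that $d_k=\rho e_k+\rho e_{k+1}$.
Let $\Pi$ have vertices $\rho e_k$ with even $k$. Then $-\Pi$ has vertices
$\rho e_k$ with odd $k$, and the cone of $\rho e_k$ is $W(k-1,k+1)$.
For $0\le j<m_k$, take the pair $(c_k-jd_k,\,\rho e_k)$ if $j$ is even and the
pair $(c_k-jd_k,\,\rho e_{k+1})$ if $j$ is odd.

In both cases, order the pairs lexicographically in $(k,j)$, and number them as
$(p_n,a_n)$, $n\in\Z$, so that $a_0$ is a vertex of $\Pi$.
Due to the parity of $m_k$, the point $a_n$ is a vertex of $(-1)^n\Pi$, and
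$p_n-p_{n+1}=a_n+a_{n+1}$. By \eqref{e:W} and \eqref{e:c}, the vector $p_n$ lies
in the cone of $a_n$. Hence the points $w_n:=(-1)^n(a_n+p_n)$ satisfy
$$
f_\Pi(w_n)=(-1)^n(a_n-p_n)=w_{n+1}\qquad\text{for all } n\in\Z .
$$
If two of them coincide, then the set of all $p_n$ is finite.
Each $c_k$ has the form $p_n$ or $p_n+d_k$, so $x_k=h_k(c_k)$ takes finitely
many values, and $x$ is periodic. This contradiction shows that $w_0$ is
aperiodic.
\end{proof}

\section{Dynamics in the space of sequences}
\label{s:space}

\subsection{A compactification}
Let $X$ be the closure of the set of admissible sequences in $[-1,1]^\Z$ with
the product topology. It is a compact metrizable space, and the formula
$$
(gx)_j:=-x_{j+q}
$$
defines a homeomorphism $g$ of $X$. A sequence is periodic if and only if it is
a periodic point of $g$. The functions $s_n$ are continuous and integer valued
on $X$. By \eqref{e:b}, all $b_n$ are locally constant on $X$.

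\begin{dfn}[Displacements]
For $x\in X$ and $n\in\Z$, set $\ga_n(x):=z(g^nx)-z(x)$.
\end{dfn}

For $j=0,1$, we have $h_j(\ga_n(x))=(-1)^nb_{nq+j}(x)$. Therefore,
\emph{each $\ga_n$ is locally constant, and all numbers $h_k(\ga_n(x))$ are
$R$-even}. By compactness, each $\ga_n$ takes finitely many values.

\begin{lem}
\label{l:open}
Periodic sequences form an open subset of $X$.
\end{lem}

\begin{proof}
If $g^nx=x$, then $\ga_n=0$ on an open neighborhood $U$ of $x$.
For admissible $y\in U$, the admissible sequences $y$ and $g^ny$ agree at the
indices $0$ and $1$, hence coincide. Such $y$ are dense in $U$, so $g^n$ is the
identity on $U$.
\end{proof}

\subsection{Recurrence on walls}
The following lemma is the only place where Lemma~\ref{l:triple} is used.

\begin{lem}
\label{l:rec}
Let $x\in X$ and $h=h_k$. Suppose that $h(z(x))$ is $R$-odd and that the set
$\{h(\ga_n(x))\mid n>0\}$ is finite. Then this set contains $0$.
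\end{lem}

\begin{proof}
For $n\ge1$ and $y\in X$, consider the bounded open convex polygon
$$
P_n(y):=\{w\in\C\mid\ |h_j(w)+b_j(y)|<1\ \text{ for } 0\le j\le nq+1\}.
$$
Its edges lie on walls, it is locally constant in $y$, and it contains $z(y)$ if
$y$ is admissible. Hence it is always nonempty and has $z(y)$ in its closure.
There are only finitely many polygons $P_1(y)$.
Abbreviate $P_n(x)$ and $\ga_n(x)$ to $P_n$ and $\ga_n$. The definitions give
\begin{equation}
\label{e:P}
P_{n+1}+\ga_n=(P_n+\ga_n)\cap P_1(g^nx).
\end{equation}
The same holds for the closures, since these are intersecting open convex sets.

Let $\ell$ be the wall $\{h=h(z(x))\}$. The nested sets $I_n:=\ell\cap\ol{P_n}$
contain $z(x)$. None of them is a single point: such a point would be a vertex
of $P_n$ lying on $\ell$ and on two other walls, contrary to
Lemma~\ref{l:triple}. So $J_n:=I_n+\ga_n$ are nondegenerate parallel segments.
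They lie in a bounded set and, by assumption, on finitely many lines.

We claim that two of the segments $J_n$ share an interior point.
If the sequence $I_n$ stabilizes, this follows by comparing lengths.
Otherwise, $I_{n+1}\ne I_n$ for infinitely many $n$. For each such $n$, by
\eqref{e:P}, the interior of $J_n$ contains an endpoint of the segment that
$\ol{P_1(g^nx)}$ cuts out on the line of $J_n$. There are only finitely many
such endpoints, and the claim follows.

Let $J_m$ and $J_n$, where $m<n$, share an interior point. Then
$h(\ga_m)=h(\ga_n)$. Choose a side of $\ell$ that meets $P_n$, and hence also
$P_m\supset P_n$. By convexity, both $P_m+\ga_m$ and $P_n+\ga_n$ contain a small
open half-disk centered at the shared point and lying on the corresponding side.
Thus
$$
w'+\ga_m=w+\ga_n\qquad\text{for some } w'\in P_m,\ w\in P_n .
$$

In the coordinates $(h_0,h_1)$, define a partial map $T$ of the plane by
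$T(y_0,y_1):=(-y_q,-y_{q+1})$ whenever $y_0,\dots,y_{q+1}$ is an admissible
string. It is well defined and injective.
The string $h_j(w)+b_j(x)$, $0\le j\le nq+1$, is admissible, whence
$T^i(w)=w+\ga_i$ for $0\le i\le n$. Likewise, $T^m(w')=w'+\ga_m$.
So $T^m(w')=T^n(w)$, and injectivity yields $w'=T^{n-m}(w)=w+\ga_{n-m}$.
We conclude that $\ga_{n-m}=\ga_n-\ga_m$ and $h(\ga_{n-m})=0$.
\end{proof}

\subsection{Non-periodic limits of periodic sequences}
If Theorem~\ref{t:seq} fails, then every orbit near a non-periodic point of $X$
stays on a bounded number of parallel lines. Here is the precise statement.

\begin{thm}
\label{t:lines}
Suppose that all admissible sequences are periodic, and let $x\in X$ be
non-periodic. Then there are $k\in\{0,\dots,q-1\}$ and a neighborhood $U$ of $x$
such that $h_k(z(x))$ is $R$-odd and the set
$\{h_k(\ga_n(y))\mid y\in U,\ n\in\Z\}$ is finite.
\end{thm}

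\begin{proof}
Let $M$ be a minimal nonempty closed invariant subset of the orbit closure
of $x$. By Lemma~\ref{l:open}, it contains no periodic sequences, hence no
admissible ones. By \eqref{e:wall}, the set $z(M)$ is covered by walls.
Baire's theorem gives a nonempty relatively open set $V\subset M$ such that
$z(V)$ lies in a single wall $\{h_k=c\}$. Write $H(y):=h_k(z(y))$.
By minimality and compactness, finitely many sets $g^n(V)$ cover $M$.
Therefore, $Y:=H(M)$ is a finite set of $R$-odd numbers.

Fix $\xi\in M$ and set $F:=Y-H(\xi)$. Call $n\in\Z$ \emph{good for $y\in X$} if
$h_k(\ga_n(y))\in F$, and \emph{bad} otherwise. All integers are good for $\xi$.
We claim that the same is true for all $y$ in some neighborhood $U_0$ of $\xi$.

If not, there are points $y^i\to\xi$, each having a bad integer.
Since each $\ga_n$ is locally constant, we may take $y^i$ admissible, hence
periodic. Then $y^i$ has a negative bad integer; let $n_i$ be the largest one.
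For any fixed $n>0$, the integers $0,\dots,n$ are good for $y^i$ if $i$ is large.
It follows that
\begin{equation}
\label{e:good}
\text{for each $n>0$, the integer $n_i+n$ is good for $y^i$ if $i$ is large.}
\end{equation}
Pass to a subsequence such that $g^{n_i}y^i$ converges to some $\eta\in X$.
As $H(y^i)\to H(\xi)$, we see from \eqref{e:good} that $H(g^n\eta)\in Y$ for all
$n>0$. In particular, $H(\eta)=H(g\eta)-h_k(\ga_1(\eta))$ is $R$-odd, and
Lemma~\ref{l:rec} gives $n>0$ with $h_k(\ga_n(\eta))=0$.
By local constancy of $\ga_n$, we have $H(g^{n_i+n}y^i)=H(g^{n_i}y^i)$ for
large $i$. This is impossible, as $n_i$ is bad and $n_i+n$ is good.
The claim is proved.

Choose $j$ with $g^jx\in U_0$, and set $U:=g^{-j}(U_0)$. For $y\in U$, the
identity $\ga_n(y)=\ga_{n-j}(g^jy)-\ga_{-j}(g^jy)$ shows that $h_k(\ga_n(y))$
lies in the finite set $F-F$. In particular, $H$ takes finitely many values on
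the orbit of $x$. By continuity, one of them is the $R$-odd number $H(\xi)$.
These values differ by $R$-even numbers, so $H(x)$ is $R$-odd.
\end{proof}

\section{First returns to a line}
\label{s:line}
We now prove Theorem~\ref{t:seq} by contradiction.
Throughout this section, \emph{all admissible sequences are assumed periodic}.

\subsection{The drift}
Since $\la$ is an irrational algebraic integer, $1$ and $\la$ belong to a basis
of $R$ over $\Z$. Fix an additive map $\varphi:R\to\Z$ with $\varphi(1)=0$ and
$\varphi(\la)=1$.

\begin{dfn}[Returning sequences, drift]
A sequence $x\in X$ is \emph{returning} if $(g^rx)_0=x_0$, that is,
$h_0(\ga_r(x))=0$, for some $r>0$. The least such $r$ is the \emph{return time}
of $x$. With this $r$, define the \emph{drift} of $x$ as
$$
\psi(x):=\varphi\bigl((g^rx)_1-x_1\bigr)=\varphi\bigl(h_1(\ga_r(x))\bigr).
$$
\end{dfn}

Returning sequences form an open set, on which $\psi$ is locally constant.
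This set contains all periodic sequences.

\begin{lem}
\label{l:bound}
Let $x\in X$ and $|x_0|=1$. Then $\psi$ is bounded on the returning sequences
from some neighborhood of $x$. If $z(x)$ lies on only one wall, then $x$ is
returning.
\end{lem}

\begin{proof}
Both claims are clear if $x$ is returning. Otherwise, $x$ is non-periodic; take
$k$ and $U$ from Theorem~\ref{t:lines}. Lemma~\ref{l:rec} rules out $k=0$.
So $z(x)$ lies on a second wall, besides $\{h_0=x_0\}$.
If $y\in U$ has return time $r$, then $h_0(\ga_r(y))=0$, and $h_k(\ga_r(y))$
belongs to a fixed finite set. As $h_0$ and $h_k$ are coordinates, there are
finitely many options for $\ga_r(y)$, hence for $\psi(y)$.
\end{proof}

\begin{lem}
\label{l:jump}
Let $x^+,x^-\in X$ satisfy $x^\pm_0=\pm1$ and $x^+_1=x^-_1$.
If each of the points $z(x^\pm)$ lies on only one wall, then
$\psi(x^+)-\psi(x^-)=2$.
\end{lem}

\begin{proof}
Both sequences are returning by Lemma~\ref{l:bound}. So there is a least $n>0$
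such that $|x^+_n|=1$ or $|x^-_n|=1$. By \eqref{e:wall}, we have $n=rq$ for some
integer $r$. In this proof, congruences are modulo $2\Z$.
If $x^+_{j-1}\equiv x^-_{j-1}$ and $x^+_j=x^-_j$, then
$x^+_{j+1}\equiv x^-_{j+1}$. By induction, $x^+_j=x^-_j$ for $0<j<n$, and
$x^+_n\equiv x^-_n$. Thus $|x^+_n|=|x^-_n|=1$.

Set $y^\pm:=g^rx^\pm$, so that $|y^\pm_0|=1$. The locally constant function
$|h_0\circ\ga_r|$ is less than $2$ on admissible sequences, hence on all of $X$.
It follows that $y^\pm_0=x^\pm_0=\pm1$, and $r$ is the return time of both $x^+$
and $x^-$. Finally, $y^\pm_1\equiv\pm\la-y^\pm_{-1}$ and $y^+_{-1}=y^-_{-1}$.
Therefore, $\psi(x^+)-\psi(x^-)=\varphi(y^+_1-y^-_1)=\varphi(2\la)=2$.
\end{proof}

\subsection{The mean drift}
It remains to integrate.

\begin{proof}[Proof of Theorem \ref{t:seq}]
By Lemma~\ref{l:bound} and compactness of $X$, there is $\eps\in(0,1)$ such that
$\psi$ is bounded on the set of all admissible $x$ with $|x_0|>1-\eps$.

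Take a number $u$ that is not $R$-odd, with $1-\eps<|u|<1$.
Let $S_u$ be the set of $t\in(-1,1)$ for which there is an admissible sequence
$x(u,t)$ with $x_0=u$ and $x_1=t$. This sequence depends continuously on
$t\in S_u$. Any pair $u,t$ extends to a sequence in $[-1,1]$ with all
$s_n\in\Z$, and this sequence is admissible if its point $z$ is on no wall, by
\eqref{e:wall}. The line $\{h_0=u\}$ is not a wall, so $S_u$ contains all but
countably many points of $(-1,1)$.

Define the first return map $G:S_u\to S_u$ by $g^rx(u,t)=x(u,G(t))$, where $r$
is the return time of $x(u,t)$. Every point is periodic under $G$, so $G$ is a
bijection. It is locally a translation, hence preserves Lebesgue measure.
The function $\psi(x(u,t))=\varphi(G(t)-t)$ is bounded and locally constant, and
its sum over every cycle of $G$ is $\varphi(0)=0$. Therefore, its integral over
the set of points of period $p$ vanishes for each $p$. Summing over $p$ gives
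\begin{equation}
\label{e:mean}
\int_{-1}^1\psi(x(u,t))\,dt=0 .
\end{equation}

Choose numbers $u_i\to1$ in $(1-\eps,1)$ that are not $R$-odd; then neither are
the numbers $-u_i$. For all but countably many $t\in(-1,1)$, all sequences
$x(\pm u_i,t)$ are defined, and each of the two points with coordinates
$(h_0,h_1)=(\pm1,t)$ lies on only one wall. Fix such $t$. Every limit point
$(x^+,x^-)\in X\times X$ of the pairs $(x(u_i,t),x(-u_i,t))$ satisfies the
assumptions of Lemma~\ref{l:jump}. Since $X$ is compact and $\psi$ is constant
near $x^+$ and near $x^-$, we obtain
$$
\psi(x(u_i,t))-\psi(x(-u_i,t))\to 2\qquad\text{as } i\to\infty .
$$
These differences are uniformly bounded, so their integrals over $t\in(-1,1)$
tend to $4$ by dominated convergence. By \eqref{e:mean}, all these integrals are
zero. This contradiction proves Theorem~\ref{t:seq}, and with it the Main
Theorem.
\end{proof}

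\section{Further perspectives}
\label{s:fur}
Arithmetic entered the proof twice: through the irrationality of $\la$, which
provides $\varphi$, and through Lemma~\ref{l:triple}. Because of the latter, our
argument does not address the criterion for general polygon exchanges stated in
\cite[Theorem 4.1]{BKRT}. Two questions suggest themselves.
\begin{itemize}
\item For which quasi-rational polygons does an analog of Lemma~\ref{l:triple}
hold? These are natural test cases for the expectation of Gutkin and Sim\'anyi
\cite{GS92} that quasi-rational polygons which are not rational have non-periodic
orbits.
\item Can the orbit of a non-periodic point of $X$ project into finitely many
walls? If not, the first paragraph of the proof of Theorem~\ref{t:lines} shows
that every infinite minimal subset of $X$ contains an admissible sequence.
\end{itemize}

\end{document}
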